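\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\wh}{\widehat}

\title[First order generators and global semiflows]{First order generators, maximal domains and global holomorphic semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Af=Gf'$ generate a $C_0$-semigroup on a Banach space $X$ of holomorphic functions. We show, in any dimension and without further hypothesis, that the semigroup consists of composition operators on a complex manifold which depends only on $X$. We also give conditions under which the semiflow of $G$ is global on the original domain. They weaken those of Arendt and Chalendar and allow weights and several variables. For the semiflow to be global under these conditions, $A$ need not be a generator: subexponential growth of its resolvent is enough. This growth condition is optimal on the Hardy space.
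\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a domain in $\C^n$ and let $X\neq\{0\}$ be a Banach space continuously embedded in $\Hol(\Omega)$. Since the work of Berkson and Porta \cite{BP} it has been known that a $C_0$-semigroup of composition operators has a generator of the form $Af=Gf'$, where $G$ is the vector field of the underlying semiflow. A weight adds a term $gf$. We are concerned with the converse question:
\begin{center}
if $Af=Gf'+gf$ generates a $C_0$-semigroup on $X$, is the semiflow of $G$ global, so that the semigroup consists of (weighted) composition operators?
\end{center}

The earlier answers known to us concern $n=1$. Avicou, Chalendar and Partington \cite{ACP} treated quasicontractive semigroups on the Hardy and Dirichlet spaces, with $g=0$. If $\Omega=\D$ and $\Hol(\overline\D)\hookrightarrow X$, the answer is positive by Gallardo-Guti\'errez and Yakubovich \cite{GY} for $g=0$, and by their work with Siskakis \cite{GSY} for general $g$. Kruse \cite{Kr} extended this to semigroups which are continuous in a weaker topology. See also the survey \cite{CP}.

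Our starting point is the paper \cite{AC} of Arendt and Chalendar, where $g=0$. They obtain a counterexample by restricting a composition semigroup from a larger domain, and they prove two positive results. The first, \cite[Theorem 3.2]{AC}, assumes an evaluation condition $(E)$; concerning weights, see Bernard \cite{Be} and Example~\ref{ex:sharp}~b) below. The second, \cite[Theorem 4.1]{AC}, assumes that $\Omega$ is bounded, has no isolated boundary point and is maximal for $X$, that $X$ contains $e_1(z)=z$, and that $X$ satisfies a density condition $(D)$.

We improve these results in three directions.

First, we replace generation by a much weaker assumption $(R)$, which says that the resolvent of $A$ grows subexponentially to the right. Section~\ref{sec:3} shows that $(R)$ forces the functions of $X$ to continue analytically along each trajectory for all positive times. It follows in Section~\ref{sec:6} that on the classical spaces $(R)$ is \emph{equivalent} to generation when $g=0$, while no fixed exponential type is sufficient. This appears to be new even for $H^2(\D)$.

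Second, we weaken the hypotheses on $X$ and $\Omega$. The main result of Section~\ref{sec:4} is Theorem~\ref{th:main}. It holds on arbitrary plane domains and contains both \cite[Theorem 4.1]{AC} and the results of \cite{GY,GSY} quoted above. Where $(D)$ requires a dense set of functions to extend across a boundary point, we need a single one, for instance $e_1$. Maximality has to be understood in the sense of Cartan and Thullen, which is automatic under the hypotheses of \cite[Theorem 4.1]{AC}. Theorem~\ref{th:several} is a version for $n\geq2$.

Third, we answer the question for \emph{arbitrary} $X$. Theorem~\ref{th:env} shows that every $C_0$-semigroup with generator $Gf'$ is a composition semigroup on a complex manifold $\wh\Omega$ determined by $X$ alone. Thus every counterexample comes from a composition semigroup on $\wh\Omega$, just as the one in \cite{AC} comes from a larger disc.

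From \cite{AC} we take the ideas of following point evaluations along trajectories, and of contradicting maximality by a local inversion at the exit time. Other borrowed ideas are credited where they are used.

\section{Holomorphic semiflows}\label{sec:2}
In this section and the next, $\Omega$ may be any connected complex manifold. Let $G$ be a holomorphic vector field on $\Omega$ and let $g\in\Hol(\Omega)$. We write $Gf'$ for $df(G)$, so that $Gf'=\sum_iG_i\,\partial f/\partial z_i$ in coordinates. The open disc with centre $w$ and radius $\rho$ is denoted by $D(w,\rho)$.

Let $\varphi(\cdot,z):[0,\tau(z))\to\Omega$ be the maximal solution of $u'=G(u)$, $u(0)=z$. The semiflow $\varphi$ is \emph{global} if $\tau\equiv\infty$. We put
\[
m(t,z)=\exp\int_0^tg(\varphi(s,z))\,ds,\qquad 0\leq t<\tau(z).
\]
We need the following standard facts; see \cite[Chap.~8]{HS} and \cite[Chap.~I, \S1]{IY}.

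The maps $\varphi(\cdot,z)$ and $m(\cdot,z)$ are real analytic. If $\tau(z)<\infty$, then $\varphi(t,z)$ leaves every compact subset of $\Omega$ as $t\uparrow\tau(z)$. The solution also exists for small negative times $-s$, and $\tau(\varphi(-s,z))=\tau(z)+s$. The set $\{z:\tau(z)>t\}$ is open. On this set $\varphi(t,\cdot)$ is locally biholomorphic and $m(t,\cdot)$ is holomorphic.

Locally, time may be taken complex. For each $z_0\in\Omega$ there are a connected open neighbourhood $B$ and $\rho>0$ such that $\varphi$ and $m$ extend holomorphically to $D(0,2\rho)\times B$, each $\varphi(\zeta,\cdot)$ is locally biholomorphic, and
\begin{equation}\label{eq:flow}
\partial_\zeta\varphi=G\circ\varphi,\qquad \partial_\zeta m=(g\circ\varphi)\,m .
\end{equation}

Throughout, $X\hookrightarrow\Hol(\Omega)$ is a non-zero Banach space, and $\delta_z\in X'$ is the evaluation at $z$. The map $\delta:\Omega\to X'$ is locally bounded and weak-$*$ holomorphic, hence holomorphic. Finally, $A:D(A)\subset X\to X$ is a linear operator such that
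\[
Af=Gf'+gf\qquad\text{for all }f\in D(A).
\]
Its domain is not assumed to be dense or maximal.

\section{The Resolvent Condition}\label{sec:3}
Write $R(\lambda)=(\lambda-A)^{-1}$. We consider the following \emph{resolvent condition}.
\begin{itemize}
\item[$(R)$] For each $\varepsilon>0$ there is $c>0$ such that $R(\lambda)\in\mathcal L(X)$ exists and $\|R(\lambda)\|\leq ce^{\varepsilon|\lambda|}$ whenever $\re\lambda\geq\varepsilon|\im\lambda|+c$.
\end{itemize}
Conditions of this kind go back to \=Ouchi's work on hyperfunction solutions of the Cauchy problem \cite{Ou}. Condition $(R)$ holds if the resolvent is polynomially bounded on a right half-plane. This covers generators of $C_0$-semigroups, of bi-continuous semigroups and of exponentially bounded integrated semigroups.

A holomorphic function $k$ from a plane domain into $X'$ solves the \emph{adjoint equation} if
\begin{equation}\label{eq:adj}
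\frac{d}{d\zeta}\langle f,k(\zeta)\rangle=\langle Af,k(\zeta)\rangle\qquad\text{for all }f\in D(A).
\end{equation}
For $\rho>0$ we consider the half-strip $\Pi_\rho=\{\zeta\in\C:\dist(\zeta,[0,\infty))<\rho\}$.

\begin{thm}\label{th:cont}
Assume $(R)$. Let $z_0\in\Omega$ and let $B$, $\rho$ be as in Section~\ref{sec:2}. There is a holomorphic map $k:\Pi_\rho\times B\to X'$ such that each $k(\cdot,z)$ solves \eqref{eq:adj} and
\begin{equation}\label{eq:k}
k(\zeta,z)=m(\zeta,z)\,\delta_{\varphi(\zeta,z)}\qquad\text{if }|\zeta|<\rho\text{ or }\zeta\in[0,\tau(z)).
\end{equation}
\end{thm}

We prepare the proof with two lemmas, in which $(R)$ is assumed. The first uses the rotation of contours familiar from \=Ouchi's theory. Fix $\lambda_0>0$ such that $[\lambda_0,\infty)$ lies in the resolvent set.

\begin{lem}\label{lem:L}
The function $\Lambda(t)=\int_{\lambda_0}^\infty e^{\lambda t}R(\lambda)\,d\lambda$, $\re t<0$, extends holomorphically to $\C\setminus[0,\infty)$.
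\end{lem}
\begin{proof}
Let $|\theta|<\pi/2$ and $\varepsilon>0$ satisfy $\varepsilon|\sin\theta|\leq\cos\theta$, and take $c\geq\lambda_0$ as in $(R)$. Integrate $e^{\lambda t}R(\lambda)$ along $[\lambda_0,c]$ and then along the ray $c+e^{i\theta}[0,\infty)$. This gives a holomorphic function on the half-plane $\{\re(te^{i\theta})<-\varepsilon\}$. By Cauchy's theorem it equals $\Lambda(t)$ for real $t<-\varepsilon/\cos\theta$. Any two of these functions therefore agree on a half-line, and hence on the convex intersection of their domains. As $\theta$ and $\varepsilon$ vary, the half-planes cover $\C\setminus[0,\infty)$.
\end{proof}

Part b) of the next lemma is a variant of Lyubich's uniqueness theorem \cite{Ly}. It will be used in Section~\ref{sec:5}.

\begin{lem}\label{lem:uniq}
Let $k$ solve \eqref{eq:adj} on a domain $W\subset\C$.
\begin{itemize}
\item[a)] For every path in $W$ from $a$ to $b$ and every $\lambda\geq\lambda_0$,
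\[
\int_a^be^{-\lambda s}k(s)\,ds=e^{-\lambda a}R(\lambda)'k(a)-e^{-\lambda b}R(\lambda)'k(b).
\]
\item[b)] If $k$ vanishes at one point, then $k\equiv0$.
\end{itemize}
\end{lem}
\begin{proof}
a) For $f\in X$ we have $AR(\lambda)f=\lambda R(\lambda)f-f$. Hence the derivative of $e^{-\lambda s}\langle R(\lambda)f,k(s)\rangle$ is $-e^{-\lambda s}\langle f,k(s)\rangle$.

b) After a translation, $k(0)=0$. Let $f\in X$ and $F=\langle f,k\rangle$, and choose $b>0$ with $[0,b]\subset W$. By a) and $(R)$,
\[
\int_0^be^{-\lambda s}F(s)\,ds=O(e^{-\lambda b/2})\qquad(\lambda\to+\infty).
\]
If $F(s)=\alpha s^l+O(s^{l+1})$ with $\alpha\neq0$, the same integral equals $\alpha\,l!\,\lambda^{-l-1}+O(\lambda^{-l-2})$, which is impossible. Thus $F\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
Put $k_0(\zeta,z)=m(\zeta,z)\delta_{\varphi(\zeta,z)}$ on $D(0,2\rho)\times B$. By \eqref{eq:flow}, each $k_0(\cdot,z)$ solves \eqref{eq:adj}. Let $\Gamma_+$ and $\Gamma_-$ be the right and left halves of the positively oriented circle $|s|=\rho$. For $|\zeta|<\rho$, Cauchy's formula gives
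\[
2\pi i\,k_0(\zeta,z)=\int_{\Gamma_-\cup\Gamma_+}\frac{e^{\lambda_0(\zeta-s)}}{s-\zeta}\,k_0(s,z)\,ds .
\]
If $\re\zeta<0$ and $s\in\Gamma_+$, the kernel equals $\int_{\lambda_0}^\infty e^{\lambda(\zeta-s)}d\lambda$. We apply Fubini's theorem and then Lemma~\ref{lem:uniq}~a) to $\Gamma_+$, which runs from $-i\rho$ to $i\rho$. For $|\zeta|<\rho$ and $\re\zeta<0$ we obtain
\begin{align*}
2\pi i\,k_0(\zeta,z)={}&\int_{\Gamma_-}\frac{e^{\lambda_0(\zeta-s)}}{s-\zeta}\,k_0(s,z)\,ds\\
&+\Lambda(\zeta+i\rho)'k_0(-i\rho,z)-\Lambda(\zeta-i\rho)'k_0(i\rho,z).
\end{align*}
If $\zeta\in\Pi_\rho$, then $\zeta\notin\Gamma_-$ and $\zeta\pm i\rho$ are not real. By Lemma~\ref{lem:L}, the right-hand side is thus a holomorphic function on $\Pi_\rho\times B$, which we call $2\pi i\,k$. By the identity theorem, $k=k_0$ for $|\zeta|<\rho$, and \eqref{eq:adj} holds on all of $\Pi_\rho$. Finally, both sides of \eqref{eq:k} are real analytic on $[0,\tau(z))$ and agree near $0$.
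\end{proof}

For $g=0$, Theorem~\ref{th:cont} shows that $f(\varphi(t,z))$ has a finite limit as $t\uparrow\tau(z)$ for every $f\in X$, provided $\tau(z)<\infty$. The condition $(E)$ of \cite{AC} says that the functions of $X$ cannot all converge along a sequence tending to the boundary or to $\infty$. So $(E)$ and $(R)$ already imply that $\varphi$ is global when $g=0$.

The next result follows \cite[Lemma 3.5 and proof of Theorem 3.2]{AC}. Note that the semiflow need not be global.

\begin{prop}\label{prop:T}
If $A$ generates a $C_0$-semigroup $T$, then
\begin{equation}\label{eq:T}
(T(t)f)(z)=m(t,z)f(\varphi(t,z))\qquad(f\in X,\ z\in\Omega,\ 0\leq t<\tau(z)),
\end{equation}
and $D(A)=\{f\in X:Gf'+gf\in X\}$.
\end{prop}
\begin{proof}
Let $z_0\in\Omega$, take $k$ from Theorem~\ref{th:cont}, and let $z\in B$. For $f\in D(A)$, the function $s\mapsto\langle T(t-s)f,k(s,z)\rangle$ has derivative $0$ on $[0,t]$. This gives \eqref{eq:T} on $D(A)$, and on $X$ by density.

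Suppose that $f$ and $h=Gf'+gf$ belong to $X$. The derivative of $m(s,z)f(\varphi(s,z))$ is $m(s,z)h(\varphi(s,z))$. Hence, for $0<t<\rho$, the identity $T(t)f-f=\int_0^tT(s)h\,ds$ holds on $B$, and therefore on $\Omega$. Dividing by $t$ and letting $t\downarrow0$, we get $f\in D(A)$.
\end{proof}

\section{Banach spaces with maximal domain}\label{sec:4}
Let $\Omega\subset\C^n$ be a domain. Let $Y$ be the Riemann sphere if $n=1$, and $Y=\C^n$ if $n\geq2$. We say that $X$ is \emph{continuable with factor $\mu$} if there are a domain $V\subset Y$ with $V\not\subset\Omega$ and a non-empty open set $U\subset V\cap\Omega$ such that $\mu\in\Hol(U)$ has no zero and $\mu f_{|U}$ extends holomorphically to $V$ for every $f\in X$. We use two notions of maximality.
\begin{itemize}
\item[$(M)$] $X$ is not continuable with factor $1$.
\item[$(M^*)$] $X$ is not continuable with any factor.
\end{itemize}
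Condition $(M)$ says that $\Omega$ is a domain of holomorphy for the family $X$, in the classical sense of Cartan and Thullen \cite{CT}. For $n=1$ we also need a weak substitute for the density condition.
\begin{itemize}
\item[$(D_0)$] For each boundary point $w$ of $\Omega$ in $Y$, some non-constant quotient $f/h$ with $f,h\in X$, $h\neq0$, extends meromorphically to the union of $\Omega$ and a neighbourhood of $w$. If $g=0$, the choice $h=1$ is also allowed.
\end{itemize}
In particular, $(D_0)$ holds if $1,e_1\in X$, and also if $g=0$ and $e_1\in X$.

\begin{thm}\label{th:main}
Let $\Omega\subset\C$ be any domain. Assume $(D_0)$ and $(M^*)$; if $g=0$, it suffices to assume $(D_0)$ and $(M)$. If $A$ satisfies $(R)$, then the semiflow $\varphi$ is global.

In particular, if $A$ generates a $C_0$-semigroup $T$, then
\[
(T(t)f)(z)=m(t,z)f(\varphi(t,z))\qquad(f\in X,\ z\in\Omega,\ t\geq0),
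\]
and $D(A)=\{f\in X:Gf'+gf\in X\}$.
\end{thm}

Maximality enters only through the following lemma, in which $n$ is arbitrary.

\begin{lem}\label{lem:exit}
Let $N$ be a connected complex manifold of dimension $n$, let $\psi:N\to Y$ be holomorphic and let $S:X\to\Hol(N)$ be linear. Suppose that there are a non-empty open set $W\subset\psi^{-1}(\Omega)$ and a zero-free $\mu\in\Hol(W)$ such that
\[
Sf=\mu\cdot(f\circ\psi)\quad\text{on }W\text{ for all }f\in X.
\]
Assume either $(M^*)$, or $(M)$ and $\mu=1$. Then $\psi(N)\subset\Omega$ in each of the following cases:
\begin{itemize}
\item[a)] $\psi$ is locally biholomorphic;
\item[b)] $n=1$ and $\psi$ is not constant.
\end{itemize}
\end{lem}
\begin{proof}
a) Let $N_0$ be a component of $\psi^{-1}(\Omega)$ which meets $W$, and fix $h\in X\setminus\{0\}$. The function $\nu=Sh/(h\circ\psi)$ is meromorphic on $N_0$ and equals $\mu$ on $W\cap N_0$. By the identity theorem, $Sf=\nu\cdot(f\circ\psi)$ on $N_0$ for all $f\in X$, and $\nu=1$ if $\mu=1$.

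Suppose that $N_0\neq N$, and let $a$ be a boundary point of $N_0$. Then $\psi(a)\notin\Omega$. Let $N_1$ be a connected open neighbourhood of $a$ on which $\psi$ is injective, and put $V=\psi(N_1)$. Let $U$ be the image of a non-empty open subset of $N_0\cap N_1$ on which $\nu$ has no zero and no pole. Then $(Sf)\circ\psi^{-1}\in\Hol(V)$ extends $(\nu\circ\psi^{-1})f_{|U}$ for every $f\in X$. This contradicts the assumption.

b) Let $N'$ be $N$ without the critical points of $\psi$. It is connected, so by a) we have $\psi(N')\subset\Omega$ and $Sf=\nu\cdot(f\circ\psi)$ on $N'$. Suppose that $w=\psi(a)\notin\Omega$ for a critical point $a$. If $\mu=1$, put $h=H=1$. Otherwise choose $h\in X$ such that $H=Sh$ has the least possible order at $a$. In both cases
\[
(f/h)\circ\psi=Sf/H\quad\text{on }N',
\]
and the right-hand side is holomorphic on a neighbourhood $N_1$ of $a$ which does not depend on $f$. Shrink $N_1$ so that, in suitable charts, $\psi:N_1\to V=\psi(N_1)$ is a map $s\mapsto s^d$ between discs. Then $V\setminus\{w\}\subset\Omega$, and each $f/h$ is holomorphic there and bounded near $w$. So $X$ is continuable with factor $1/h$, a contradiction.
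\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $t_0=\tau(z_0)<\infty$, and put $\gamma(t)=\varphi(t,z_0)$. This curve is not constant, and as $t\uparrow t_0$ it has a cluster point $w$ on the boundary of $\Omega$ in $Y$. By Theorem~\ref{th:cont}, the functions $F_f=\langle f,k(\cdot,z_0)\rangle$ are holomorphic on $\Pi_\rho$, and
\begin{equation}\label{eq:F}
F_f(t)=m(t,z_0)f(\gamma(t))\qquad(f\in X,\ 0\leq t<t_0).
\end{equation}
Choose $q=f/h$ for $w$ as in $(D_0)$. Let $Q=F_f/F_h$, or $Q=F_f$ if $g=0$ and $h=1$. Since $h$ has isolated zeros, $F_h\not\equiv0$. Thus $Q$ is meromorphic on $\Pi_\rho$. It equals $q\circ\gamma$ on $[0,t_0)$, so it is not constant, and $Q(t_0)=q(w)$. Composing $q$ and $Q$ with a M\"obius map, we may assume that this value is $0$. Then there are a chart $x:W\to D(0,r)$ at $w$ and an integer $d\geq1$ such that $x(w)=0$ and $q=x^d$ on $W$.

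Choose $t_1<t_0$ such that $\gamma(t_1)\in W$ and $|Q|<(r/2)^d$ on $[t_1,t_0]$. After time $t_1$ the curve $\gamma$ cannot reach the circle $|x|=r/2$. Hence
\[
\gamma(t)\in W\quad\text{and}\quad x(\gamma(t))^d=Q(t)\qquad(t_1\leq t<t_0).
\]
The order of $s\mapsto Q(t_0-s^d)$ at $0$ is a positive multiple of $d$. So $Q(t_0-s^d)=\chi(s)^d$ on a small disc $N$ centred at $0$, where $\chi:N\to D(0,r)$ is holomorphic and non-constant. For small $s>0$, the quotient $x(\gamma(t_0-s^d))/\chi(s)$ is a $d$-th root of unity which depends continuously on $s$. It is therefore constant, and we may normalize $\chi$ so that it equals $1$.

Put $\psi=x^{-1}\circ\chi$ and $(Sf)(s)=F_f(t_0-s^d)$ for $s\in N$ and $f\in X$. Then $\psi(s)=\gamma(t_0-s^d)$ for small $s>0$. Near one such point, $s\mapsto m(t_0-s^d,z_0)$ extends to a zero-free holomorphic function $\mu$, with $\mu=1$ if $g=0$. By \eqref{eq:F} and the identity theorem, $Sf=\mu\cdot(f\circ\psi)$ on a small disc around that point. Lemma~\ref{lem:exit}~b) now gives $w=\psi(0)\in\Omega$, a contradiction.

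Thus $\varphi$ is global. The other assertions follow from Proposition~\ref{prop:T}.
\end{proof}

We now compare our hypotheses with the earlier ones. For $w\in\partial\Omega$ and $\varepsilon>0$, let $X_{w,\varepsilon}$ be the space of those $f\in X$ which extend holomorphically to $\Omega\cup D(w,\varepsilon)$. In \cite{AC}, $\Omega$ is called \emph{maximal} for $X$ if $X_{w,\varepsilon}\neq X$ for all $w$ and $\varepsilon$. Condition $(D)$ says that for each $w$ some $X_{w,\varepsilon}$ is dense in $X$.

\begin{prop}\label{prop:compare}
Let $\Omega\subset\C$ be a domain.
\begin{itemize}
\item[a)] If $\Omega$ is bounded and maximal for $X$ and $(D)$ holds, then $(D_0)$ and $(M)$ hold. If moreover $\partial\Omega$ has no isolated point, then $(M^*)$ holds.
\item[b)] If $\Omega$ is bounded and maximal for $X$, and each boundary point has arbitrarily small open neighbourhoods $W$ with $W\cap\Omega$ connected, then $(M)$ holds.
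\item[c)] Let $\Omega$ be the interior of its closure in $Y$. If $X$ contains some $h\neq0$ together with all functions $h/(z-a)$, $a\in\C\setminus\overline\Omega$, then $(D_0)$ and $(M^*)$ hold.
\end{itemize}
\end{prop}
\begin{proof}
In a), a dense $X_{w,\varepsilon}$ is a proper subspace, so it is infinite-dimensional. Any two independent elements give $(D_0)$. In c), use the quotient $z-a$.

Now suppose that $X$ is continuable with factor $\mu$, and let $Jf\in\Hol(V)$ be the extension of $\mu f_{|U}$. The map $J$ is linear and injective, and it is continuous by the closed graph theorem. In all three cases $V\setminus\{\infty\}\not\subset\Omega$, so we may assume that $V\subset\C$. Let $U_1$ be a component of $V\cap\Omega$ which meets $U$. It has a boundary point $w\in V$, and $w\in\partial\Omega$. On $U_1$ we have $h\,Jf=f\,Jh$ for all $f,h\in X$, and $Jf=f$ if $\mu=1$.

a) Choose $W=D(w,\varepsilon)\subset V$ with $X_{w,\varepsilon}$ dense, and fix $h\in X_{w,\varepsilon}\setminus\{0\}$. Since $W$ is connected and meets $U_1$, the identities above hold on $W\cap\Omega$ for $f\in X_{w,\varepsilon}$. By density they hold there for all $f\in X$. If $\mu=1$, this gives $X_{w,\varepsilon}=X$, a contradiction. If $\mu$ is arbitrary and $w$ is not isolated in $\partial\Omega$, pick $w'\in W\cap\partial\Omega$ with $(Jh)(w')\neq0$. Then $h\,Jf/Jh$ extends each $f\in X$ to a fixed disc around $w'$, again a contradiction.

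b) Here $\mu=1$. Take an open neighbourhood $W\subset V$ of $w$ with $W\cap\Omega$ connected. Then $W\cap\Omega\subset U_1$, so every $f\in X$ extends to $\Omega\cup W$, contrary to maximality.

c) The open set $V\setminus\overline\Omega$ is not empty. For $a$ in this set, $Jh=(z-a)J(h/(z-a))$ on $V$, and so $(Jh)(a)=0$. Hence $Jh=0$, which is impossible.
\end{proof}

By a), \cite[Theorem 4.1]{AC} remains true without the assumption $e_1\in X$ and without any regularity of the boundary. By b), it remains true without $(D)$ on the disc and on every Jordan domain. If maximality is read as $(M)$, then $(D)$, boundedness and boundary regularity can all be deleted together. Part c) with $h=1$ gives \cite[Main Theorem]{GY} and \cite[Theorem 3.1]{GSY}, and extends them to multiply connected domains.

\begin{exam}\label{ex:new}
Let $\Omega=\{\re z<0\}$, and let $X$ consist of the functions $bz+F(e^z)$, where $b\in\C$ and $F$ is in the disc algebra, with norm $|b|+\|F\|_\infty$. The translations $f\mapsto f(\cdot-t)$ form a $C_0$-semigroup on $X$. Condition $(D_0)$ holds since $1,e_1\in X$. Condition $(M^*)$ follows as in c), using the functions $1/(e^z-e^a)$ with $\re a>0$. So Theorem~\ref{th:main} applies.

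The earlier hypotheses fail, also after a M\"obius transfer to $\D$. Indeed, all elements of $X$ are continuous up to the imaginary axis, which excludes $(E)$. Only the affine ones extend meromorphically to a neighbourhood of $\infty$, which excludes $(D)$ and the inclusion of $\Hol(\overline\D)$.
\end{exam}

\begin{exam}\label{ex:sharp}
The following spaces show why the hypotheses of Theorem~\ref{th:main} take the form they do.

a) \emph{$(M)$ cannot be replaced by maximality in the sense of \cite{AC}.} Let $\Omega=\D\setminus(-1,0]$. Let $X$ consist of the functions $F\circ\log$, where $F$ is holomorphic, bounded and uniformly continuous on the left half-plane, with norm $\|F\|_\infty$. It contains the polynomials, $\sqrt z$, and $1/(z-a)$ for $|a|>1$, so $\Omega$ is maximal for $X$. The translations $F\mapsto F(\cdot+it)$ define a $C_0$-group with generator $Af=izf'$. But the trajectories $e^{it}z$ hit the slit. In particular, $(D)$ cannot simply be deleted from \cite[Theorem 4.1]{AC}.

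b) \emph{$(D_0)$ is needed at every boundary point.} Let $\Omega=\{\re z<0\}$ and $X=\{F(e^z):F\in H^2(\D)\}$, with the norm of $F$. As in Example~\ref{ex:new}, $(M^*)$ holds, and the quotient $e^z/1$ extends across every boundary point except $\infty$. The $C_0$-semigroup $F(x)\mapsto F(1-e^{-t}(1-x))$ acts on $X$ with generator $Gf'$, where $G(z)=e^{-z}-1$. The trajectory starting at $i\pi-\log2$ tends to $\infty$ at time $\log(3/2)$.

On the space $(1-z)X$ the same semigroup has generator $Gf'+gf$, with $g=G/(1-z)$. This space satisfies $(E)$, since it contains $1-z$ and $H^2(\D)$ satisfies $(E)$. So $(E)$ alone is not sufficient when $g\neq0$, and the weighted statement in the arXiv version of \cite{Be} needs a further hypothesis.

c) \emph{$(M)$ does not suffice when $g\neq0$.} The space of affine functions on $\C$ satisfies $(D_0)$ and $(M)$. The operator $Af=z^2f'-zf$ is bounded on it, but $\varphi(t,z)=z/(1-tz)$ is not global.
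\end{exam}

In several variables we need a mild regularity assumption. A domain $\Omega$ has the \emph{segment property} if for each $w\in\partial\Omega$ there are a neighbourhood $W$ of $w$ and $v\in\C^n$ such that $z+sv\in\Omega$ for all $z\in W\cap\overline\Omega$ and $0<s<1$. This holds for convex domains, including $\C^n$, and for domains which are locally the region below a continuous graph.

\begin{thm}\label{th:several}
Let $n\geq2$ and let $\Omega\subset\C^n$ have the segment property. Assume that $X$ satisfies $(M)$ and contains the polynomials; if $g=0$, the coordinate functions suffice. Then the conclusions of Theorem~\ref{th:main} hold.
\end{thm}
\begin{proof}
Assume $(R)$, suppose that $t_0=\tau(z_0)<\infty$, and take $k$ from Theorem~\ref{th:cont}. On $\Pi_\rho\times B$ put $u_i=\langle z_i,k\rangle$. Put $u=1$ if $g=0$, and $u=\langle1,k\rangle$ otherwise.

The map $\Psi=(u_1/u,\dots,u_n/u)$ is holomorphic. For $g\neq0$ we see this by taking powers, as in the proof of \cite[Theorem 3.1]{GSY}. The identity $u_i^l=u^{l-1}\langle z_i^l,k\rangle$ holds for $|\zeta|<\rho$, hence everywhere. So $u^{l-1}$ divides $u_i^l$ for all $l$. Since the rings of holomorphic germs are factorial, $u$ divides $u_i$.

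By \eqref{eq:k}, $\Psi(t,z)=\varphi(t,z)$ and $u(t,z)=m(t,z)$ for $0\leq t<\tau(z)$. Put $\psi=\Psi(t_0,\cdot)$. Then $w=\psi(z_0)\in\partial\Omega$. The open set $B_0=\{z\in B:\tau(z)>t_0\}$ contains $\varphi(-s,z_0)$ for small $s>0$. The zero set $Z\subset B$ of $u(t_0,\cdot)\det\psi'$ does not meet $B_0$. Hence $N=B\setminus Z$ is connected and dense in $B$. The functions $Sf=\langle f,k(t_0,\cdot)\rangle/u(t_0,\cdot)$ are holomorphic on $N$ and equal $f\circ\psi$ on $B_0$. By Lemma~\ref{lem:exit}~a), $\psi(N)\subset\Omega$, and so $\psi(B)\subset\overline\Omega$.

Take $W$ and $v$ for $w$ from the segment property. In a complex line through $z_0$ which is not locally contained in $Z$, choose a small closed disc $\Delta\subset B$ centred at $z_0$, with $\partial\Delta\subset N$ and $\psi(\Delta)\subset W$. For $0<s<1$ the map $\psi+sv$ sends $\Delta$ into $\Omega$. By $(M)$, $\Omega$ is a domain of holomorphy, so $-\log\dist(\cdot,\partial\Omega)$ is plurisubharmonic on $\Omega$ \cite[Theorem 2.6.5]{Ho}. The maximum principle gives
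\[
\dist(w+sv,\partial\Omega)\geq\min_{z\in\partial\Delta}\dist(\psi(z)+sv,\partial\Omega).
\]
As $s\downarrow0$ the left side tends to $0$. The right side has a positive limit, since $\psi(\partial\Delta)$ is a compact subset of $\Omega$. This contradiction shows that $\varphi$ is global, and Proposition~\ref{prop:T} gives the rest.
\end{proof}

\begin{exam}\label{ex:hartogs}
The segment property cannot be omitted. Let $\Omega=\{|z_2|<|z_1|<1\}$, and let $X$ consist of the functions $F(z_1,z_2/z_1)$, where $F$ is in the bidisc algebra, with norm $\|F\|_\infty$. It contains the polynomials. Every domain $V\not\subset\Omega$ contains a point $p$ with $|p_1|>1$ or $|p_2|>|p_1|>0$. Accordingly, $1/(z_1-p_1)$ or $z_1/(p_1z_2-p_2z_1)$ belongs to $X$ and has a pole at $p$. So $(M)$ holds. The $C_0$-semigroup $F(x,y)\mapsto F(1-e^{-t}(1-x),y)$ has generator $Gf'$, with $G(z)=(1-z_1)(1,z_2/z_1)$. The trajectory starting at $(-1/2,0)$ reaches the boundary point $(0,0)$ in finite time.
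\end{exam}

\section{Arbitrary Banach spaces}\label{sec:5}
Let $\Omega$ again be any connected complex manifold. We exclude only the trivial case where $X$ consists of constants. Let $r\geq1$ be the maximal rank of $\delta:\Omega\to X'$, and let $\Omega_0$ be the set where it is attained. Its complement is the common zero set of the forms $df_1\wedge\dots\wedge df_r$ with $f_i\in X$. So $\Omega_0$ is open, dense and connected.

We continue $\delta(\Omega_0)$ analytically inside $X'$ as far as possible. This adapts the classical construction of envelopes by germs \cite{CT}; compare Royden's construction for algebras of functions on Riemann surfaces \cite{Ro}.

Regard each $P=(f_1,\dots,f_r)\in X^r$ as a linear map $X'\to\C^r$. A \emph{sheet} is a set $\Sigma=\kappa(W)$, where $W\subset\C^r$ is open, $\kappa:W\to X'$ is holomorphic, and $P\circ\kappa=\mathrm{id}$ for some $P$. Let $\mathcal M$ be the set of all germs $\Sigma_x$ of sheets $\Sigma$ at points $x\in\Sigma$, with respect to the norm topology. The sets $\{\Sigma_x:x\in\Sigma\}$ form a basis of a topology on $\mathcal M$. The maps $\Sigma_x\mapsto Px$ are charts, with holomorphic transition maps $P_1\circ\kappa_2$. The map $\iota(\Sigma_x)=x$ is a holomorphic immersion into $X'$.

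\begin{lem}\label{lem:lift}
The space $\mathcal M$ is Hausdorff. If $N$ is a complex manifold and $k:N\to X'$ is holomorphic of constant rank $r$, then there is a unique holomorphic submersion $\widetilde k:N\to\mathcal M$ with $\iota\circ\widetilde k=k$.
\end{lem}
\begin{proof}
Germs at different points are separated by $\iota$. Consider two sheets through the same point $x$. For each of them, the $P\in X^r$ which give local coordinates at $x$ are those at which a certain non-zero polynomial, a determinant, does not vanish. So one $P$ serves for both. After shrinking, the sheets are $\kappa_1(W)$ and $\kappa_2(W)$, where $W$ is a ball and $P\circ\kappa_1=P\circ\kappa_2=\mathrm{id}$. If they have a common germ anywhere, then $\kappa_1=\kappa_2$ by the identity theorem. Hence distinct germs at $x$ have disjoint neighbourhoods.

Near $a\in N$, choose $P$ such that $P\circ k$ is a submersion. The derivatives of $k$ and $P\circ k$ have the same kernel, so locally $k=\kappa\circ P\circ k$ with $\kappa$ holomorphic and $P\circ\kappa=\mathrm{id}$. Thus $k$ maps small open neighbourhoods of $a$ submersively onto sheets, all with the same germ at $k(a)$. Let $\widetilde k(a)$ be this germ. This defines the required map. Since submersions are open, no other choice is possible.
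\end{proof}

Let $j:\Omega_0\to\mathcal M$ be the lift of $\delta$. The \emph{envelope} $\wh\Omega$ of $X$ is the component of $\mathcal M$ which contains $j(\Omega_0)$. For $f\in X$ put $\wh f=\langle f,\iota\rangle\in\Hol(\wh\Omega)$. Then $\wh f\circ j=f$ on $\Omega_0$. Hence $f\mapsto\wh f$ embeds $X$ continuously in $\Hol(\wh\Omega)$, and the evaluation at $p\in\wh\Omega$ is $\iota(p)$. These objects depend only on $X$.

\begin{thm}\label{th:env}
Let $Af=Gf'$ be densely defined and satisfy $(R)$. Then there is a unique holomorphic vector field $\wh G$ on $\wh\Omega$ with $dj(G)=\wh G\circ j$, and its semiflow $\wh\varphi$ is global.

In particular, if $A$ generates a $C_0$-semigroup $T$, then
\[
\wh{T(t)f}=\wh f\circ\wh\varphi(t,\cdot)\qquad(f\in X,\ t\geq0).
\]
\end{thm}
\begin{proof}
We first construct $\wh G$. For $f_0,\dots,f_r\in D(A)$, consider the holomorphic $r$-form
\[
\omega=\sum_{i=0}^r(-1)^i\,\wh{Af_i}\;\bigwedge_{l\neq i}d\wh f_l
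\]
on $\wh\Omega$. Its pull-back by $j$ is the contraction of $df_0\wedge\dots\wedge df_r$ with $G$. This is $0$, because $\delta$ has rank $r$. Since $j$ is a submersion, $\omega$ vanishes on an open set, and hence on $\wh\Omega$.

Let $p\in\wh\Omega$. As $D(A)$ is dense, we can choose $f_1,\dots,f_r\in D(A)$ such that the functions $x_i=\wh f_i$ are coordinates near $p$. In these coordinates, $\omega=0$ reads
\[
\wh{Af_0}=\sum_{i=1}^r\wh{Af_i}\;\frac{\partial\wh f_0}{\partial x_i}\qquad\text{for all }f_0\in D(A).
\]
So near $p$ there is exactly one holomorphic vector field $\wh G$ with $d\wh f(\wh G)=\wh{Af}$ for all $f\in D(A)$. By uniqueness, these local fields define a field on $\wh\Omega$. The vectors $dj(G)$ and $\wh G\circ j$ give the same value on each $d\wh f$, $f\in D(A)$, so they are equal. This equality determines $\wh G$ on the open set $j(\Omega_0)$, and hence everywhere.

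Now apply Theorem~\ref{th:cont} on $\wh\Omega$ at a point $p$. We obtain a holomorphic map $k:\Pi_\rho\times B\to X'$ which equals $\iota\circ\wh\varphi$ on $D(0,\rho)\times B$.

\textbf{Claim}: $k$ has constant rank $r$.

For $f_0,\dots,f_r\in X$, the form $d\langle f_0,k\rangle\wedge\dots\wedge d\langle f_r,k\rangle$ vanishes for $|\zeta|<\rho$, hence everywhere. So the rank is at most $r$. Let $v\neq0$ be a tangent vector to $B$ at $q$. The function $\zeta\mapsto\partial_vk(\zeta,q)$ solves \eqref{eq:adj}, and its value at $0$ is $d\iota(v)\neq0$. By Lemma~\ref{lem:uniq}~b) it has no zero. So each $k(\zeta,\cdot)$ is an immersion, which proves the claim.

By Lemma~\ref{lem:lift}, $k$ has a lift $\widetilde k$. Since $\wh\varphi$ is a submersion, uniqueness gives $\widetilde k=\wh\varphi$ on $D(0,\rho)\times B$. As $\Pi_\rho\times B$ is connected, $\widetilde k$ takes its values in $\wh\Omega$, and the equation $\partial_\zeta\widetilde k=\wh G\circ\widetilde k$ holds throughout by the identity theorem. Thus $t\mapsto\widetilde k(t,p)$ is a trajectory of $\wh G$ which starts at $p$ and exists for all $t\geq0$. The formula for $T$ is Proposition~\ref{prop:T} applied on $\wh\Omega$.
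\end{proof}

Weights are handled by adding a variable. Identify $f\in X$ with the function $wf(z)$ on $\Omega\times(\C\setminus\{0\})$. Then $f\mapsto Gf'+gf$ becomes differentiation along the vector field $G+g(z)w\,\partial/\partial w$. So every $C_0$-semigroup with such a generator is a composition semigroup on the envelope of this copy of $X$.

If $\Omega\subset\C^n$ and $X$ contains the coordinate functions, then $r=n$, $\Omega_0=\Omega$, and $j$ identifies $\Omega$ with an open subset of $\wh\Omega$. In the situation of Theorem~\ref{th:env}, $\varphi$ is then global \emph{if and only if} $\wh\varphi$ leaves $\Omega$ invariant. In the plane, $(M)$ is exactly the condition under which the envelope adds no points.

\begin{prop}
Let $\Omega\subset\C$ and $e_1\in X$. Then $j(\Omega)=\wh\Omega$ if and only if $(M)$ holds.
\end{prop}
\begin{proof}
Assume $(M)$. Lemma~\ref{lem:exit}~b), with $\psi=\wh{e_1}$ and $Sf=\wh f$, gives $\psi(\wh\Omega)\subset\Omega$. Then $\iota=\delta\circ\psi$ by the identity theorem, so $\psi$ is locally biholomorphic. Both $j\circ\psi$ and the identity are lifts of $\iota$. Hence they agree, and $j$ is onto.

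Conversely, let $X$ be continuable with factor $1$, and let $J:X\to\Hol(V)$ be the continuous extension operator. Since $Je_1=e_1$, we have $V\subset\C$, and $k(z)=\delta_z\circ J$ has rank $1$ on $V$. Its lift agrees with $j$ on $U$, so it maps $V$ into $\wh\Omega$. For $z\in V\setminus\Omega$ we have $\wh{e_1}(\widetilde k(z))=z\notin\Omega$, and therefore $\widetilde k(z)\notin j(\Omega)$.
\end{proof}

\section{Conclusion}\label{sec:6}
By Proposition~\ref{prop:compare}~c), Theorem~\ref{th:main} applies to every $X\hookrightarrow\Hol(\D)$ which contains $\Hol(\overline\D)$, including $H^\infty$ and the Bloch space.

Likewise, Theorem~\ref{th:several} applies if $\Omega\subset\C^n$ is bounded and convex and $X$ contains $\Hol(\overline\Omega)$. Indeed, a domain $V\not\subset\Omega$ contains a point $a\notin\overline\Omega$, and some complex linear form $\ell$ satisfies $\ell(a)\notin\ell(\overline\Omega)$. The function $1/(\ell-\ell(a))$ then shows that $(M)$ holds. This covers the Hardy and Bergman spaces of the ball and the polydisc, and the Drury--Arveson space. For $\Omega=\C^n$, $n\geq2$, condition $(M)$ is automatic, so the Fock spaces are covered as well.

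For the spaces considered in \cite[Section 5]{AC} we obtain a generation theorem which needs no estimate on the powers of the resolvent.

\begin{thm}\label{th:classical}
Let $X$ be $H^p(\D)$ or $A^p(\D)$ with $1\leq p<\infty$, the Dirichlet space, $VMOA$ or the little Bloch space. Let $G\in\Hol(\D)$, and let $Af=Gf'$ on $D(A)=\{f\in X:Gf'\in X\}$. The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is the generator of a $C_0$-semigroup;
\item[(ii)] $A$, or some restriction of $A$, satisfies $(R)$;
\item[(iii)] the semiflow of $G$ is global.
\end{itemize}
\end{thm}
\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from the Hille--Yosida estimate, and (ii)$\Rightarrow$(iii) from Theorem~\ref{th:main}. The implication (iii)$\Rightarrow$(i) is known; see \cite[Theorem 5.1]{AC} and \cite{team}.
\end{proof}

For instance, if $Gf'$ generates an exponentially bounded integrated semigroup on one of these spaces, then it generates a $C_0$-semigroup of composition operators. Our last result shows that the estimate in $(R)$ has to be required for \emph{every} $\varepsilon$.

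\begin{prop}
Let $\varepsilon>0$ and $1\leq p<\infty$. There is an entire function $G$ whose semiflow on $\D$ is not global, and such that $Af=Gf'$, with maximal domain in $H^p(\D)$, satisfies
\[
\|R(\lambda)\|\leq\frac{e^2\,e^{\varepsilon|\lambda|}}{\re\lambda}\qquad\text{for all }\re\lambda>0.
\]
\end{prop}
\begin{proof}
First let $G(z)=-ze^{-2z}$. If its semiflow were global, the Schwarz lemma would give $|\varphi(t,z)|\leq|z|$, and hence $\re(\overline zG(z))\leq0$ on $\D$. This fails at $z=9i/10$.

Put $Q(z)=\int_0^z(e^{2w}-1)\,dw/w$ and $K=\sup_\D|Q|$. Let $\re\lambda>0$ and $f\in H^p(\D)$. With $v=e^{\lambda Q}u$, the equation $\lambda u-Gu'=f$ becomes
\[
zv'+\lambda v=e^{\lambda Q}e^{2z}f .
\]
Comparing Taylor coefficients, we see that there is exactly one holomorphic solution, namely
\[
u(z)=\int_0^1s^{\lambda-1}e^{\lambda(Q(sz)-Q(z))}e^{2sz}f(sz)\,ds .
\]
Dilations are contractions on $H^p(\D)$, so $\|u\|\leq e^2e^{2K|\lambda|}\|f\|/\re\lambda$. Moreover $Gu'=\lambda u-f\in H^p(\D)$, so $u\in D(A)$. This proves the estimate with $2K$ in place of $\varepsilon$. Finally, replace $G$ by $cG$ with $c\geq2K/\varepsilon$, and use $(\lambda-cA)^{-1}=c^{-1}R(\lambda/c)$.
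\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} W. Arendt and I. Chalendar, \emph{Generators of semigroups on Banach spaces inducing holomorphic semiflows}, Israel J. Math. 229 (2019), 165--179. Numbering as in arXiv:1803.06552.

\bibitem{ACP} C. Avicou, I. Chalendar and J.R. Partington, \emph{A class of quasicontractive semigroups acting on Hardy and Dirichlet space}, J. Evol. Equ. 15 (2015), 647--665.

\bibitem{BP} E. Berkson and H. Porta, \emph{Semigroups of analytic functions and composition operators}, Michigan Math. J. 25 (1978), 101--115.

\bibitem{Be} E. Bernard, \emph{Weighted composition semigroups on Banach spaces of holomorphic functions}, arXiv:2201.11042.

\bibitem{team} O. Blasco, M.D. Contreras, S. D\'iaz-Madrigal, J. Mart\'inez, M. Papadimitrakis and A.G. Siskakis, \emph{Semigroups of composition operators and integral operators in spaces of analytic functions}, Ann. Acad. Sci. Fenn. Math. 38 (2013).

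\bibitem{CT} H. Cartan and P. Thullen, \emph{Zur Theorie der Singularit\"aten der Funktionen mehrerer komplexen Ver\"anderlichen}, Math. Ann. 106 (1932), 617--647.

\bibitem{CP} I. Chalendar and J.R. Partington, \emph{Semigroups of weighted composition operators on spaces of holomorphic functions}, arXiv:2201.09249.

\bibitem{GSY} E.A. Gallardo-Guti\'errez, A.G. Siskakis and D. Yakubovich, \emph{Generators of $C_0$-semigroups of weighted composition operators}, Israel J. Math. 255 (2023), 63--80; arXiv:2110.05247.

\bibitem{GY} E.A. Gallardo-Guti\'errez and D. Yakubovich, \emph{On generators of $C_0$-semigroups of composition operators}, Israel J. Math. 229 (2019), 487--500; arXiv:1708.02259.

\bibitem{HS} M. Hirsch and S. Smale, \emph{Differential Equations, Dynamical Systems and Linear Algebra}, Academic Press, New York, 1974.

\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

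\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic Differential Equations}, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Kr} K. Kruse, \emph{Weighted composition semigroups on spaces of continuous functions and their subspaces}, arXiv:2207.05384.

\bibitem{Ly} Yu.I. Lyubich, \emph{The classical and local Laplace transformation in an abstract Cauchy problem}, Russian Math. Surveys 21 (1966), no. 3, 1--52.

\bibitem{Ou} S. \=Ouchi, \emph{Hyperfunction solutions of the abstract Cauchy problem}, Proc. Japan Acad. 47 (1971), 541--544.

\bibitem{Ro} H.L. Royden, \emph{Algebras of bounded analytic functions on Riemann surfaces}, Acta Math. 114 (1965), 113--142.
\end{thebibliography}

\end{document}
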